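\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Proj}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Berg}{\mathcal{A}^2}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Tr}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Mb}{\overline{M}}
\allowdisplaybreaks

\title[Bergman projectors on manifolds and trees]{Sparse domination of Bergman projectors on negatively curved manifolds and nonradial trees}
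\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise sparse bounds, and hence weak type $(1,1)$, $L^p$ and weighted inequalities, for harmonic Bergman projectors on every Cartan--Hadamard manifold of pinched negative curvature. No symmetry and no smooth structure at infinity are assumed. The Bergman measures are built from the Green function, and their exponent is required to be close to the critical one. On trees we remove radiality for all exponents and arbitrary branching. On rotationally symmetric manifolds of arbitrary geometry we characterize the radial measures whose projector is bounded on $L^p$. It follows that unbounded curvature, unlike unbounded branching, can destroy every bound with $p\ne2$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the function theory of the hyperbolic disk rests on one inequality: the Bergman kernel is controlled by the reciprocal of the measure of the smallest Carleson box that contains its two arguments. The $L^p$ theory follows from it, and so do the weighted inequalities of B\'ekoll\'e and Bonami \cite{BB78} in their sharp form \cite{PoR13}. On the disk the inequality is read off a formula. This paper asks how much of it is due to negative curvature, and how much to symmetry.

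Let $\mu$ be a finite measure on a manifold or on a tree. We write $\Berg(\mu)$ for the space of real harmonic functions in $L^2(\mu)$, $\Proj$ for the orthogonal projection onto it, and $\K$ for its reproducing kernel. Estimates for $\K$ are known on smooth Euclidean domains \cite{KK01}. On real hyperbolic space they were obtained by \"Ureyen \cite{Ure22}, who settled a conjecture of Stoll, and weighted and weak type bounds followed \cite{GWZ25,Zha26}. Already on complex hyperbolic space there is probably no closed formula for $\K$ \cite{EY22}. On the discrete side, homogeneous trees were treated in \cite{DMV24}. Conde Alonso, De Mari, Monti, Rizzo and Vallarino \cite{CDMRV24} proved sparse and endpoint bounds on radial trees with unbounded branching, which they proposed as models of rotationally symmetric manifolds with unbounded geometry. Their sparse bound was simplified and sharpened in \cite{CMR26}, where radiality is kept and is suggested to be close to optimal. All these results for the Laplacian use either a large symmetry group or a smooth boundary. We know of no earlier $L^p$ bound on a general negatively curved manifold.

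A family $\Ss$ of sets of positive measure will be called \emph{sparse} if any two of them are nested or disjoint, and there are pairwise disjoint sets $E_Q\subseteq Q$ with $\mu(E_Q)\ge\eta\mu(Q)$ for a fixed $\eta>0$. We say that $\Proj$ is \emph{sparsely dominated} over a collection $\D$ if for every $f\in L^1(\mu)$ there are sparse families $\Ss_1,\dots,\Ss_N\subseteq\D$ such that
\[
\int|\K(x,y)f(y)|\,d\mu(y)\le C\sum_{i=1}^N\sum_{Q\in\Ss_i}\avg{|f|}{Q}1_Q(x)\qquad\text{for $\mu$-a.e. }x.
\]
Here $\avg{\cdot}{Q}$ is the $\mu$-average over $Q$, and $C,N,\eta$ do not depend on $f$. By the known bounds for sparse operators over arbitrary measures (\cite{CMP12,Lac17}, and \cite[Section 1]{CMR26} for nested families), this implies that $\Proj$ is of weak type $(1,1)$ and that, for $1<p<\infty$,
\begin{equation}\label{eq:weighted}
\|\Proj\|_{L^p(w\,d\mu)\to L^p(w\,d\mu)}\lesssim[w]_{\mathcal B_p}^{\max\{1,\frac1{p-1}\}},\qquad [w]_{\mathcal B_p}=\sup_{Q\in\D}\avg{w}{Q}\avg{w^{1-p'}}{Q}^{p-1}.
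\end{equation}

Our main result needs no symmetry. Let $M$ be a complete, simply connected manifold of dimension $n\ge2$ with sectional curvatures in $[-\kappa^2,-1]$. Fix $o\in M$, let $G$ be the Green function with pole $o$, and for $\alpha>1$ put
\begin{equation}\label{eq:mualpha}
g=1-e^{-4\pi G},\qquad d\mu_\alpha=|\nabla g^{\alpha-1}|\,|\nabla G|\,dV.
\end{equation}
On the hyperbolic disk $g=1-|z|^2$, and $\mu_\alpha$ is exactly the standard Bergman measure $\frac{\alpha-1}{\pi}(1-|z|^2)^{\alpha-2}dA$. By analogy with trees, let $x\wedge y$ be the point of the geodesic $[x,y]$ closest to $o$.

\begin{ltheorem}\label{th:A}
There is $\alpha_0=\alpha_0(n,\kappa)>1$ such that, for $1<\alpha\le\alpha_0$, the kernel of $\Berg(\mu_\alpha)$ satisfies
\[
|\K(x,y)|\lesssim g(x\wedge y)^{-\alpha},\qquad x,y\in M,
\]
and $\Proj$ is sparsely dominated over Carleson boxes. In particular, $\Proj$ is of weak type $(1,1)$, is bounded on $L^p(\mu_\alpha)$ for all $1<p<\infty$, and satisfies \eqref{eq:weighted}.
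\end{ltheorem}

The boxes are defined in Sections \ref{sec1} and \ref{sec2}. On the disk the kernel bound reads $|\K(z,w)|\lesssim|1-z\bar w|^{-\alpha}$. In general no orthogonal basis is available. What replaces it is that $\mu_\alpha$ is an average of harmonic measures with pole $o$. This makes the Gram operator of the Poisson kernels an average of approximate identities that preserve constants exactly, and we invert it by a Neumann series. That device goes back to Coifman's construction in \cite{DJS85}, and Gatto, Segovia and V\'agi \cite{GSV96} used it to invert fractional integrals of small order. It is the source of the restriction $\alpha\le\alpha_0$. We do not know whether this restriction is needed when $n\ge3$.

On trees no such restriction appears, and the geometry may be unbounded. Let $\Tr$ be a locally finite tree with root $o$ in which every vertex has at least two children. We write $x'$ for the parent of $x$, $S_x$ for the sector formed by $x$ and its descendants, and $S_x^*=S_x\setminus\{x\}$.

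\begin{ltheorem}\label{th:B}
Let $\mu$ be a finite measure on $\Tr$, positive at every vertex, such that
\begin{enumerate}
\item[(i)] $\mu(S_x)\le C_0\,\mu(x)$ for all $x\in\Tr$;
\item[(ii)] $\sum_{x\in\gamma}\mu(S_x)$ has the same value for all geodesic rays $\gamma$ starting at $o$.
\end{enumerate}
Then $\{S_x\}_x$ and $\{S_x^*\}_x$ are sparse and, with a constant depending only on $C_0$,
\[
|\K|\lesssim\sum_{x\in\Tr}\Big(\frac{1_{S_x}\otimes1_{S_x}}{\mu(S_x)}+\frac{1_{S_x^*}\otimes1_{S_x^*}}{\mu(S_x^*)}\Big).
\]
For every such tree and every $\alpha>1$ there is a measure satisfying \textup{(i)} and \textup{(ii)} with $\mu(x)\sim G(x')^\alpha$ for $x\ne o$, where $G$ is the Green function with pole $o$.
\end{ltheorem}

The radial measures of \cite{CDMRV24} satisfy (i) and (ii). The sets $S_x^*$ were brought into the problem in \cite{CMR26}.

We then turn to the manifolds that radial trees were meant to model. Let $M$ carry a smooth metric $dr^2+\psi(r)^2d\theta^2$, with $0\le r<R\le\infty$ and $\theta\in\Sph^{n-1}$. Let $\mu=\omega\otimes d\theta$, where $d\theta$ is normalized and $\omega$ is any probability measure on $(0,R)$ with $\omega((r,R))>0$ for all $r<R$. Separation of variables gives harmonic functions $u_k(r)Y(\theta)$, where $u_k>0$ and $Y$ is a spherical harmonic of degree $k$.

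\begin{ltheorem}\label{th:C}
For every $\psi$, every $\omega$ and every $1<p<\infty$, $\Proj$ is bounded on $L^p(\mu)$ if and only if
\begin{equation}\label{eq:Dp}
\sup_{k:\,u_k\in L^2(\omega)}\frac{\|u_k\|_{L^p(\omega)}\|u_k\|_{L^{p'}(\omega)}}{\|u_k\|_{L^2(\omega)}^2}<\infty .
\end{equation}
\end{ltheorem}

For holomorphic functions on the disk this is a problem of Dostani\'c \cite{Dos04}, solved by Pel\'aez and R\"atty\"a \cite{PeR21} and Li and Wang \cite{LW26}. There $u_k=r^k$, the norms in \eqref{eq:Dp} are moments of $\omega$, and $\Proj$ is bounded either for all $p$ or only for $p=2$. In our setting there is no moment structure, and every interval $(p_0',p_0)$ occurs as the range of boundedness (Remark \ref{rem:range}).

The dichotomy returns when $\psi$ is nondecreasing, which covers all rotationally symmetric Cartan--Hadamard manifolds. The criterion then becomes geometric. It involves a height function $\delta:M\to(0,1]$, defined in \eqref{eq:delta} through an explicit integral of $\psi$, which plays the role of $1-|z|$.

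\begin{ltheorem}\label{th:D}
Assume that $\psi^{n-2}$ is nondecreasing and that $\Berg(\mu)$ is infinite dimensional. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Proj$ is bounded on $L^p(\mu)$ for some $p\in(1,\infty)\setminus\{2\}$.
\item[(b)] $\Proj$ is bounded on $L^p(\mu)$ for all $p\in(1,\infty)$.
\item[(c)] $\Proj$ is of weak type $(1,1)$.
\item[(d)] $\Proj$ is sparsely dominated over Carleson boxes.
\item[(e)] $\mu(\{\delta\le2h\})\lesssim\mu(\{\delta\le h\})$ for all $h>0$.
\end{enumerate}
\end{ltheorem}

As a consequence, for every $n\ge3$ there is a Cartan--Hadamard manifold of curvature at most $-1$ on which, for every $\alpha>1$, the projector of $\mu_\alpha$ is bounded only for $p=2$ (Proposition \ref{prop:example}). So the lower curvature bound in Theorem \ref{th:A} cannot be dropped, although Theorem \ref{th:B} needs no bound on the branching.

Section \ref{sec1} contains a criterion for sparse domination that is used twice. Theorem \ref{th:A} is proved in Section \ref{sec2}, Theorem \ref{th:B} in Section \ref{sec3}, and Theorems \ref{th:C} and \ref{th:D} in Section \ref{sec4}. The last three sections are independent of each other, and each has its own notation.

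\section{Carleson boxes and sparse operators}\label{sec1}

Let $(\Sigma,d)$ be a bounded quasi-metric space with a measure that gives mass $\sim h^m$ to the balls of radius $h\le1$. By \cite{HK12}, there are finitely many systems of dyadic cubes in $\Sigma$ with the following properties. Each cube $I$ lies between two concentric balls of radii comparable to its side length $\ell(I)$. Each ball of radius $h\lesssim1$ is contained in a cube of one of the systems with $h\le\ell(I)\lesssim h$. We keep only the generations with $\ell(I)$ below a large constant, and regard cubes of different generations as different.

Suppose that we are given a measure space $(M,\mu)$ and maps $\pi:M\to\Sigma$ and $\delta:M\to(0,1]$. The \emph{Carleson box} over $I$ is
\[
\widehat I=\{x\in M:\ \pi(x)\in I,\ \delta(x)\le\ell(I)\}.
\]
Two boxes from the same system are nested or disjoint. Put
\[
\varrho(x,y)=d(\pi(x),\pi(y))+\delta(x)+\delta(y),
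\]
and let $\varrho_0$ be an upper bound for $\varrho$.

\begin{prop}\label{prop:sparse}
Let $H$ be positive and nondecreasing with $H(2h)\lesssim H(h)$, and write $H_j=H(2^{-j})$. Assume that $\mu(\widehat I)\sim\ell(I)^mH(\ell(I))$ and that
\begin{equation}\label{eq:criterion}
|\K(x,y)|\lesssim\sum_{\substack{j\ge0\\ 2^j\varrho(x,y)\le\varrho_0}}\frac{2^{jm}}{H_j}\big(2^j\delta(x)+2^j\delta(y)+\beta_j\big),
\end{equation}
where $\beta_j\ge0$ and $\sum_{j\ge i}\beta_jH_j\lesssim H_i$ for all $i\ge0$. Then $\Proj$ is sparsely dominated over Carleson boxes.
\end{prop}

\begin{proof}
If $2^j\varrho(x,y)\le\varrho_0$, then $x,y\in\widehat I$ for some cube with $\ell(I)\sim2^{-j}$. Let $\beta_I$ be the sum of the boundedly many $\beta_j$ with $2^{-j}\sim\ell(I)$. The hypothesis gives $\sum_{J\subseteq I}\beta_J\mu(\widehat J)\lesssim\mu(\widehat I)$ in each system, and in particular $\beta_I\lesssim1$. It is enough to dominate, for one system and $f\ge0$, the function
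\begin{equation}\label{eq:dyadicsum}
\sum_I\Big(\frac{\delta}{\ell(I)}\avg{f}{\widehat I}+c_I\Big)1_{\widehat I},\qquad c_I=\Big\langle\Big(\frac{\delta}{\ell(I)}+\beta_I\Big)f\Big\rangle_{\widehat I}.
\end{equation}
Note that $\sum_I\delta\,\ell(I)^{-1}1_{\widehat I}\lesssim1$ and $c_I\lesssim\avg{f}{\widehat I}$.

We use a stopping time as in \cite{Lac17}. The stopping cubes of a cube $F$ are its maximal strict descendants $I$ such that
\[
\avg{f}{\widehat I}>4\avg{f}{\widehat F}\qquad\text{or}\qquad\sum_{I\subsetneq J\subseteq F}c_J>\Lambda\avg{f}{\widehat F}.
\]
Let $\mathcal T(F)$ consist of the cubes $J\subseteq F$ that lie in no stopping cube. The part of \eqref{eq:dyadicsum} indexed by $\mathcal T(F)$ is at most $(\Lambda+C)\avg{f}{\widehat F}1_{\widehat F}$. Moreover,
\[
\sum_{J\in\mathcal T(F)}c_J\mu(\widehat J)\lesssim\int_{\widehat F}f\,d\mu+\avg{f}{\widehat F}\sum_{J\subseteq F}\beta_J\mu(\widehat J)\lesssim\avg{f}{\widehat F}\mu(\widehat F).
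\]
By Chebyshev's inequality, the boxes over the stopping cubes have total measure at most $(\frac14+\frac C\Lambda)\mu(\widehat F)$, which is at most $\frac12\mu(\widehat F)$ for large $\Lambda$. Starting from the top generation and iterating, we obtain the sparse family.
\end{proof}

\section{Manifolds with pinched curvature}\label{sec2}

In this section $M$ is as in Theorem \ref{th:A}, $\eps=\alpha-1\le\frac12$ and $\mu=\mu_\alpha$. Constants depend only on $n$ and $\kappa$.

\subsection{The geometry of the Green function}
Let $\Mb=M\cup\partial M$ be the visual compactification, and write $|x|=d(o,x)$. Let $G(x,y)$ be the Green function, so that $G=G(o,\cdot)$, and put $\Gamma(x,y)=\min\{1,G(x,y)\}$. Then $g\sim\Gamma(o,\cdot)$. We use four classical facts.

\begin{enumerate}
\item[(P1)] If $u$ is positive and harmonic in a unit ball, then $|\nabla u|\lesssim u$ at its center \cite{CY75}. By comparison with constant curvature, $G(x,y)\gtrsim1$ if $d(x,y)\le2$, and $G(x,y)\lesssim e^{-d(x,y)}$ if $d(x,y)\ge1$. Hence $\Gamma$ changes by a bounded factor when one argument moves a bounded distance.
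\item[(P2)] Ancona's inequality \cite{Anc87}: $\Gamma(x,z)\sim\Gamma(x,y)\Gamma(y,z)$ for $y\in[x,z]$.
\item[(P3)] The Martin kernel $k(x,y)=G(x,y)/G(o,y)$ extends continuously to $y\in\partial M$. For $\xi\in\partial M$ the function $k(\cdot,\xi)$ is harmonic and equals $1$ at $o$. If $\nu$ is the harmonic measure on $\partial M$ with pole $o$, then $\int k(x,\xi)\,d\nu(\xi)=1$ for all $x$ \cite{AS85}.
\item[(P4)] The boundary Harnack inequality \cite[Corollary 5.2]{AS85}. Let $\mathcal C$ be a cone of aperture $\pi/4$. Let $\mathcal C'$ be the cone with the same vertex and axis and aperture $\pi/8$, minus the unit ball about the vertex. If $u,v$ are positive and harmonic in $\mathcal C$, continuous on its closure and zero at infinity, then $\sup_{\mathcal C'}u/v\lesssim\inf_{\mathcal C'}u/v$.
\end{enumerate}

For $0<s<1$, let $\nu_s$ be the harmonic measure of the bounded domain $\{g>s\}$ with pole $o$. For almost every $s$ it is $|\nabla G|\,dS$ on $\{g=s\}$. The coarea formula and the mean value property give
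\begin{equation}\label{eq:coarea}
\mu=\int_0^1\nu_s\,d(s^\eps),\qquad\int k(x,\xi)\,d\nu_s(x)=1\quad(\xi\in\partial M).
\end{equation}
By Harnack's inequality, the supremum of a harmonic function $|u|$ on a given compact set is controlled by $\|u\|_{L^2(\nu_s)}$, uniformly for small $s$. So $\Berg(\mu)$ is a reproducing kernel Hilbert space.

For $x,y\in\Mb$ put
\[
\rho(x,y)=g(x\wedge y),\qquad p_s(x,y)=\frac{s}{(s+\rho(x,y))^2},
\]
with $\rho(\xi,\xi)=0$ and $g(\xi)=0$ for $\xi\in\partial M$. Let $\pi(x)\in\partial M$ be the endpoint of a ray from $o$ through $x$. The next lemma says that, in terms of $\rho$, the Martin kernel looks like the Poisson kernel of the half plane.

\begin{lemma}\label{lem:geometry}
We have $\rho(x,z)\lesssim\rho(x,y)+\rho(y,z)$ on $\Mb$, and
\begin{equation}\label{eq:rho}
\rho(x,y)\sim\rho(\pi(x),\pi(y))+g(x)+g(y).
\end{equation}
If $x\in M$, and $y\in\Mb$ is at distance at least $1$ from $x$ and $o$, then
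\begin{equation}\label{eq:size}
k(x,y)\sim g(x)\rho(x,y)^{-2}\sim p_{g(x)}(x,y).
\end{equation}
There are $c>0$ and $0<\gamma\le\frac12$ such that, if $\xi\in\partial M$ and $\rho(y,\xi)\le c\rho(x,\xi)$, then
\begin{equation}\label{eq:holder}
|k(x,y)-k(x,\xi)|\lesssim\Big(\frac{\rho(y,\xi)}{\rho(x,\xi)}\Big)^\gamma k(x,\xi).
\end{equation}
\end{lemma}

\begin{proof}
By (P1) and (P2),
\begin{equation}\label{eq:ray}
e^{-Cd(z,x)}\lesssim g(x)/g(z)\lesssim e^{-d(z,x)},\qquad z\in[o,x].
\end{equation}
Triangles in $M$ are thin. So $x\wedge y$ is within bounded distance of both $[o,x]$ and $[o,y]$, and
\[
|x\wedge z|\ge\min\{|x\wedge y|,|y\wedge z|\}-C.
\]
The quasi-triangle inequality follows by applying \eqref{eq:ray} along $[o,x]$ or along $[o,z]$, according to which term gives the minimum. In the same way $\rho(x,y)\gtrsim g(x)=\rho(x,\pi(x))$, and \eqref{eq:rho} follows. For $z=x\wedge y$, (P2) gives
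\[
\Gamma(x,y)\sim\Gamma(x,z)\Gamma(z,y),\qquad g(x)\sim g(z)\Gamma(z,x),\qquad g(y)\sim g(z)\Gamma(z,y).
\]
This proves \eqref{eq:size} for $y\in M$, and by continuity for $y\in\partial M$.

The H\"older estimate is the usual consequence of (P4). Let $\mathcal C_\tau$ be the cone that points to $\xi$ and has its vertex on $[o,\xi]$, at distance $\tau$ from $o$. By thinness again,
\[
\{w:|w\wedge\xi|\ge\tau+C\}\subseteq\mathcal C'_\tau\subseteq\mathcal C_\tau\subseteq\{w:|w\wedge\xi|\ge\tau-C\}.
\]
Take $\tau_0=|x\wedge\xi|+C'$ with $C'$ large. The functions $u=G(x,\cdot)$ and $v=G(o,\cdot)$ are harmonic near $\mathcal C_{\tau_0}$, and $u/v\sim k(x,\xi)$ there by \eqref{eq:size}. For $\tau\ge\tau_0$, apply (P4) to $u-(\inf_{\mathcal C_\tau}u/v)v$ and $v$. It shows that the oscillation of $u/v$ drops by a fixed factor from $\mathcal C_\tau$ to $\mathcal C_{\tau+2C}$. Hence
\[
|k(x,y)-k(x,\xi)|\lesssim e^{-c'(|y\wedge\xi|-|x\wedge\xi|)}k(x,\xi)
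\]
whenever $|y\wedge\xi|-|x\wedge\xi|$ is large. By \eqref{eq:ray} along $[o,\xi]$, this implies \eqref{eq:holder}.
\end{proof}

Let $B(z,r)$ denote the $\rho$-ball in $\Mb$. We call a measure $\lambda$ on $\Mb$ \emph{$t$-regular} if $\lambda(B(z,r))\lesssim r$ for all $z$ and all $r\ge t$. For such a measure and $r,s,s'\gtrsim t$,
\begin{gather}
\int\Big(1+\frac{\rho(z,y)}s\Big)^{\gamma}p_s(z,y)\,d\lambda(y)\lesssim1,\qquad\int_{\rho(z,y)\ge r}p_s(z,y)\,d\lambda(y)\lesssim\frac sr,\label{eq:moments}\\
\int p_s(x,y)p_{s'}(y,z)\,d\lambda(y)\lesssim p_{\max\{s,s'\}}(x,z).\label{eq:compose}
\end{gather}
The first line follows by summing over annuli. For the second, let $s\ge s'$. If $\rho(x,z)\le s$, use $p_s\le1/s$. Otherwise, at each $y$ one of the two factors is $\lesssim s\rho(x,z)^{-2}$, and we integrate the other.

We form Carleson boxes with $(\Sigma,d)=(\partial M,\rho)$ and $\delta=g$. This is justified by the following lemma.

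\begin{lemma}\label{lem:measures}
We have $\nu(B(\xi,r))\sim r$ for $\xi\in\partial M$ and $r\le1$. The measure $\nu_s$ is $s$-regular, and $\mu(\widehat I)\sim\ell(I)^{\alpha}$.
\end{lemma}

\begin{proof}
Choose $x\in[o,\xi]$ with $g(x)=r$, so that $k(x,\cdot)\sim p_r(\xi,\cdot)$ on $\partial M$. This function has integral $1$, hence $\nu(B(\xi,r))\lesssim r$ and $\nu$ is $0$-regular. Then \eqref{eq:moments} gives $1\lesssim r^{-1}\nu(B(\xi,Ar))+A^{-1}$, and a large $A$ yields the lower bound.

If $g(x)=s\le r$ and $x\in B(z,r)$, then $B(\pi(x),s)\subseteq B(z,Cr)$, so $\int_{B(z,Cr)}k(x,\cdot)\,d\nu\gtrsim1$. Integrating against $\nu_s$ and using \eqref{eq:coarea}, we get $\nu_s(B(z,r))\lesssim\nu(B(z,Cr))\lesssim r$. This also gives $\mu(\widehat I)\lesssim\ell(I)^{1+\eps}$.

Finally, $I$ contains a ball $B$ of $\partial M$ of radius $\sim\ell(I)$ such that $\rho(x,\xi)\gtrsim\ell(I)$ whenever $\xi\in B$ and $\pi(x)\notin I$. By \eqref{eq:coarea} and \eqref{eq:moments}, for $s\le\ell(I)$,
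\[
\nu(B)=\int\!\!\int_Bk(x,\xi)\,d\nu(\xi)\,d\nu_s(x)\le\nu_s(\pi^{-1}I)+\frac{Cs}{\ell(I)}\nu(B).
\]
So $\nu_s(\pi^{-1}I)\gtrsim\ell(I)$ for $s\le c\ell(I)$, and therefore $\mu(\widehat I)\gtrsim\ell(I)^{1+\eps}$.
\end{proof}

All the cancellation that we use comes from the next estimate.

\begin{lemma}\label{lem:cancel}
Let $g(x)=s\ge t>0$, and let $y\in\Mb$ satisfy $g(y)\le cs$, with $c$ a small constant. Let $q$ be a probability density with respect to $\nu$ such that $q\lesssim p_t(y,\cdot)$. Then
\[
\Big|k(x,y)-\int k(x,\xi)q(\xi)\,d\nu(\xi)\Big|\lesssim\Big(\frac ts\Big)^\gamma p_s(x,y).
\]
\end{lemma}

\begin{proof}
Put $r=\rho(x,y)\gtrsim s$. By (P1), $y$ is far from $x$ and $o$, so $k(x,y)\sim p_s(x,y)\sim s/r^2$. We integrate $|k(x,y)-k(x,\xi)|q(\xi)$ over two regions. Where $\rho(y,\xi)\le c'r$ we have $\rho(x,\xi)\sim r$, and \eqref{eq:holder} and \eqref{eq:moments} give the stated bound. On the complement $q\lesssim t/r^2$, and $q$ has mass $\lesssim t/r$. That region contributes at most a constant times $k(x,y)t/r+t/r^2\lesssim(t/s)p_s(x,y)$.
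\end{proof}

\subsection{Density of Poisson integrals}
Write $k_x=k(x,\cdot)\in L^2(\nu)$, and let $\widetilde\phi(x)=\langle\phi,k_x\rangle$ be the Poisson integral of $\phi\in L^2(\nu)$. By Jensen's inequality and \eqref{eq:coarea},
\begin{equation}\label{eq:contraction}
\|\widetilde\phi\|_{L^2(\nu_s)}\le\|\phi\|_{L^2(\nu)}.
\end{equation}

\begin{lemma}\label{lem:density}
If $\eps\le\gamma$, the functions $\widetilde\phi$ are dense in $\Berg(\mu)$.
\end{lemma}

\begin{proof}
Let $u\in\Berg(\mu)$. Since $u^2$ is subharmonic, $m(s)=\|u\|_{L^2(\nu_s)}$ is nonincreasing. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $t$ put
\[
Z=\{t/2\le G\le t\},\qquad d\lambda=G1_Z\,dV,\qquad f=-\Delta\big(\chi(G/t)u\big).
\]
The function $\chi(G/t)u$ is smooth with compact support, and $f$ is supported in $Z$. Hence
\begin{equation}\label{eq:greenrep}
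u(x)=\int k(x,y)f(y)\,d\lambda(y)\qquad\text{if }G(x)>t.
\end{equation}
By (P1), $|f|\lesssim|u||\nabla G|/G+|\nabla u|$. We have $g\ge t$ on $\{G\ge t/4\}$, so the coarea formula and Green's formula give
\[
\int_Zu^2\frac{|\nabla G|^2}{G}\,dV\le m(t)^2,\qquad\int_ZG|\nabla u|^2\,dV\le\int(G-t/4)_+\Delta(u^2)\,dV\le m(t)^2.
\]
Thus $\|f\|_{L^2(\lambda)}\lesssim m(t)$.

The measure $\lambda$ is $t$-regular. Indeed, by \eqref{eq:ray}, for each $\xi\in\partial M$ the set $\{y\in Z:\rho(y,\xi)\le Ct\}$ has bounded diameter in $M$, and hence bounded volume. So for $r\ge t$, Fubini's theorem gives
\[
\lambda(B(z,r))\lesssim\int_{Z\cap B(z,r)}\nu(B(\pi(y),t))\,dV(y)\lesssim\nu(B(z,Cr))\lesssim r.
\]

Put $\phi=\int k_yf(y)\,d\lambda(y)$. By Schur's test, $\|\phi\|_{L^2(\nu)}\lesssim m(t)$. If $g(x)=s\ge Ct$, then \eqref{eq:greenrep} and Lemma \ref{lem:cancel} with $q=k_y$ give
\[
|u(x)-\widetilde\phi(x)|\lesssim(t/s)^\gamma\int p_s(x,y)|f(y)|\,d\lambda(y).
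\]
By Schur's test again, $\|u-\widetilde\phi\|_{L^2(\nu_s)}\lesssim(t/s)^\gamma m(t)$. Using \eqref{eq:contraction} for $s<Ct$, we conclude that
\[
\|u-\widetilde\phi\|_{L^2(\mu)}^2\lesssim t^\eps m(t)^2+\int_0^{Ct}m(s)^2\,d(s^\eps)\lesssim\int_0^{Ct}m(s)^2\,d(s^\eps).
\]
The right hand side tends to $0$ with $t$.
\end{proof}

\subsection{Kernel estimates for $\Proj$}
Let $A_s$ be the operator on $L^2(\nu)$ with kernel
\[
A_s(\xi,\eta)=\int k(x,\xi)k(x,\eta)\,d\nu_s(x).
\]
It is symmetric and satisfies $\langle A_s\phi,\phi\rangle=\|\widetilde\phi\|_{L^2(\nu_s)}^2$. By \eqref{eq:compose} its kernel is $\lesssim p_s$, and by \eqref{eq:coarea} we have $A_s1=1$.

Fix a large integer $J$. For $0\le j<J$, let $B_j$ be the average of $A_s$ over $2^{-j-1}<s<2^{-j}$ with respect to $d(s^\eps)$. Put $B_{-1}=0$, $B_J=I$ and
\[
D_j=B_j-B_{j-1}\quad(0\le j\le J),\qquad\text{so that}\qquad\sum_{j=0}^JD_j=I.
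\]
Write $p^j=p_{2^{-j}}$. Let $\Pi_j$ be the operator with kernel $p^j$ if $j<J$, and the identity plus the operator with kernel $p^J$ if $j=J$. In the sense of kernels, $|D_j|\lesssim\Pi_j$ and $\Pi_i\Pi_j\lesssim\Pi_{\min\{i,j\}}$. No constant below depends on $J$ or $\eps$.

\begin{lemma}\label{lem:ao}
If $2^{-a-1}<g(x)\le2^{-a}$ and $a+1<J$, then
\[
|D_jk_x|\lesssim2^{-\gamma(j-a)_+}p^{\min\{j,a\}}(x,\cdot).
\]
Moreover, $|D_iD_j|\lesssim2^{-\gamma|i-j|}\Pi_{\min\{i,j\}}$ in the sense of kernels.
\end{lemma}

\begin{proof}
For $j\le a+1$, the first bound follows from \eqref{eq:compose}. For $j\ge a+2$, write $D_j=(I-B_{j-1})-(I-B_j)$. Apply Lemma \ref{lem:cancel} to each nonzero term, with $y\in\partial M$ and $q=B_{j-1}(y,\cdot)$ or $q=B_j(y,\cdot)$.

The second bound is clear if $|i-j|\le1$. By symmetry, let $j\ge i+2$. The kernels of $D_jB_i$ and $D_jB_{i-1}$ are averages over $s\sim2^{-i}$ of $\int D_jk_x(\xi)\,k_x(\eta)\,d\nu_s(x)$, so the first bound and \eqref{eq:compose} apply.
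\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Assume $\eps\le\gamma/16$, and define
\[
N_J=\sum_{j=0}^J2^{-j\eps}D_j,\qquad N_J'=\sum_{j=0}^J2^{j\eps}D_j.
\]

\textbf{Reduction to $N_J^{-1}$.} Summation by parts gives
\[
\langle N_J\phi,\phi\rangle=\int_{\{g>2^{-J}\}}|\widetilde\phi|^2\,d\mu+2^{-J\eps}\|\phi\|_{L^2(\nu)}^2.
\]
So $N_J$ is invertible, and by \eqref{eq:contraction} this quantity decreases to $\|\widetilde\phi\|^2_{L^2(\mu)}$ as $J\to\infty$. For a finite combination $h=\sum c_ik_{x_i}$,
\[
\langle N_J^{-1}h,h\rangle=\sup_{\phi\neq0}\frac{|\sum_ic_i\widetilde\phi(x_i)|^2}{\langle N_J\phi,\phi\rangle}.
\]
By Lemma \ref{lem:density}, this increases to the squared norm of the functional $u\mapsto\sum c_iu(x_i)$ on $\Berg(\mu)$, which is $\sum_{i,l}c_ic_l\K(x_i,x_l)$. By polarization,
\begin{equation}\label{eq:limit}
\K(x,y)=\lim_{J\to\infty}\langle N_J^{-1}k_y,k_x\rangle.
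\end{equation}

\textbf{The Neumann series.} We have $N_JN_J'=I-E$, where
\[
E=\sum_{i,j}(1-2^{(j-i)\eps})D_iD_j,\qquad\text{and}\qquad|1-2^{l\eps}|\lesssim\eps\,2^{\gamma|l|/8}.
\]
By Lemma \ref{lem:ao} and Schur's test, $\|D_iD_j\|\lesssim2^{-\gamma|i-j|}$ on $L^2(\nu)$. For fixed $l$, the operators $T_i=D_iD_{i+l}$ therefore satisfy
\[
\|T_iT_j^*\|+\|T_i^*T_j\|\lesssim\min\{2^{-2\gamma|l|},2^{-\gamma|i-j|}\}.
\]
The Cotlar--Stein lemma gives $\|\sum_iT_i\|\lesssim2^{-\gamma|l|/2}$. So $\|E\|\lesssim\eps$, and for small $\eps$ we have $N_J^{-1}=N_J'\sum_mE^m$. That is,
\begin{equation}\label{eq:chains}
\langle N_J^{-1}k_y,k_x\rangle=\sum_{m\ge0}\ \sum_{i_0,\dots,i_{2m}}2^{i_0\eps}\prod_{l=1}^m\big(1-2^{(i_{2l}-i_{2l-1})\eps}\big)\,\langle D_{i_0}\cdots D_{i_{2m}}k_y,k_x\rangle.
\end{equation}

\textbf{Estimate of the terms.} Let $2^{-a-1}<g(x)\le2^{-a}$ and $2^{-b-1}<g(y)\le2^{-b}$, and take $J>\max\{a,b\}+1$. For a chain $(i_0,\dots,i_{2m})$ put
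\[
i_*=\min\{a,b,i_0,\dots,i_{2m}\},\qquad L=(i_0-a)_++\sum_{l=1}^{2m}|i_l-i_{l-1}|+(i_{2m}-b)_+.
\]
Wherever the minimum is attained, $L\ge i_0-i_*$. The inner product in \eqref{eq:chains} can be grouped in two ways:
\begin{gather*}
\big\langle(D_{i_1}D_{i_2})\cdots(D_{i_{2m-1}}D_{i_{2m}})k_y,\ D_{i_0}k_x\big\rangle,\\
\big\langle(D_{i_0}D_{i_1})\cdots(D_{i_{2m-2}}D_{i_{2m-1}})(D_{i_{2m}}k_y),\ k_x\big\rangle.
\end{gather*}
We estimate each by Lemma \ref{lem:ao} and \eqref{eq:compose}. Every summand of $L$ is gained in exactly one of the two estimates, so their geometric mean is
\[
|\langle D_{i_0}\cdots D_{i_{2m}}k_y,k_x\rangle|\le C^{m+1}2^{-\gamma L/2}p^{i_*}(x,y).
\]
The product in \eqref{eq:chains} is at most $(C\eps)^m2^{\gamma L/8}$ in absolute value, and $2^{i_0\eps}\le2^{i_*\eps}2^{\gamma L/8}$. So each term is at most
\[
C(C\eps)^m\,2^{-\gamma L/4}\,2^{i_*\eps}p^{i_*}(x,y).
\]
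We have $2L\ge(i_0-i_*)+\sum_l|i_l-i_{l-1}|$. Hence the sum of $2^{-\gamma L/4}$ over all chains with given $m$ and $i_*$ is at most $C^{m+1}$. If $\eps$ is small in terms of $n$ and $\kappa$, the series in $m$ converges, and \eqref{eq:limit} gives
\[
|\K(x,y)|\lesssim\sum_{i\ge0}\frac{2^{i\eps}\,2^{-i}}{(2^{-i}+\rho(x,y))^2}\lesssim\rho(x,y)^{-1-\eps}.
\]
This is the kernel estimate. By \eqref{eq:rho} and Lemma \ref{lem:measures}, Proposition \ref{prop:sparse} applies with $m=1$, $H(h)=h^\eps$ and $\beta_j=1$. In this last step the constants also depend on $\alpha$.
\end{proof}

\section{Nonradial trees}\label{sec3}

Write $\ch(x)$ for the set of children of $x$ and $q(x)$ for their number. Put
\[
\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad\nabla f(x)=f(x)-f(x').
\]
As in \cite{CDMRV24}, we split $\Berg(\mu)$ into finite dimensional pieces indexed by the vertices. In that paper the pieces consist of radial extensions. We use flows of minimal energy instead. This is possible because condition (ii) turns the Bergman norm into a Dirichlet norm.

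\begin{proof}[Proof of Theorem \ref{th:B}]
By (i), the sets $\{x\}\subseteq S_x$ and $\ch(x)\subseteq S_x^*$ show that the two families are sparse.

\textbf{The norm.} Put $W(x)=\sum_{j\ge1}\mu(S_{x_j})$, where $x=x_0,x_1,\dots$ is a ray leading away from $o$. By (ii), $W(x)$ does not depend on the ray. We have $W(x')-W(x)=\mu(S_x)$, and hence $\Delta W=\mu-\mu(\Tr)1_{\{o\}}$. By (i) the terms of the series decay geometrically, so for $x\ne o$
\begin{equation}\label{eq:W}
w(x):=W(x)+W(x')\sim W(x')\sim\mu(S_x)\sim\mu(x).
\end{equation}
For $u\in\Berg(\mu)$, Green's formula reads
\[
\sum_{|x|\le j}\big(u^2\Delta W-W\Delta(u^2)\big)(x)=\sum_{|y|=j+1}\big(u(y')^2W(y)-u(y)^2W(y')\big),
\]
where $|x|$ is the distance to $o$. By \eqref{eq:W} and (i), the right hand side is controlled by the sum of $u^2\mu$ over the levels $j$ and $j+1$, so it tends to $0$. Since $\Delta(u^2)(x)=\sum_{y\sim x}(u(y)-u(x))^2$, we obtain
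\begin{equation}\label{eq:dirichlet}
\|u\|_{L^2(\mu)}^2=\mu(\Tr)u(o)^2+\sum_{x\ne o}w(x)\nabla u(x)^2.
\end{equation}

\textbf{Minimal flows.} Let $x\ne o$. A flow on $S_x$ is a function $\theta$ with $\theta(z)=\sum_{y\in\ch(z)}\theta(y)$ for all $z\in S_x$, and its energy is $\sum_{S_x}w\theta^2$. Gradients of harmonic functions are flows. Let $\theta_x$ be the flow of least energy with $\theta_x(x)=1$, and let $R(x)$ be that energy. For every flow $\theta$ of finite energy,
\begin{equation}\label{eq:thomson}
\sum_{S_x}w\,\theta\,\theta_x=R(x)\theta(x).
\end{equation}
Comparing with the unit flow along one ray, we get $w(x)\le R(x)\le\sum_{S_x}w$. So $R(x)\sim W(x')$ by \eqref{eq:W}, and siblings have comparable values of $R$. For $x\in\Tr$ and $y\in\ch(x)$, put
\[
\tau(y)=\frac{R(y)^{-1}}{\sum_{z\in\ch(x)}R(z)^{-1}}.
\]
Then $\tau(y)\sim1/q(x)$. Since $q(x)\ge2$, also $\tau(y)\le\tau_0<1$, with $\tau_0$ depending only on $C_0$. Minimizing $\sum c_y^2R(y)$ subject to $\sum c_y=1$ shows that $\theta_x=\tau(y)\theta_y$ on $S_y$. Therefore $0<\theta_x(z)\le\tau_0^{|z|-|x|}$. Let $\varphi_x$ be the function supported in $S_x$ with $\nabla\varphi_x=\theta_x$ there. It satisfies $1\le\varphi_x\le(1-\tau_0)^{-1}$ on $S_x$.

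\textbf{The kernel.} The spaces
\[
\mathcal W_x=\Big\{\sum_{y\in\ch(x)}c_y\varphi_y:\ \sum_yc_y=0\Big\},\qquad x\in\Tr,
\]
consist of bounded harmonic functions that vanish at $o$. By \eqref{eq:dirichlet} and \eqref{eq:thomson}, they are orthogonal to each other and to the constants, and the squared norm on $\mathcal W_x$ is $\sum c_y^2R(y)$.

Together with the constants, they span $\Berg(\mu)$. Indeed, let $u$ be orthogonal to all of them, so that $u(o)=0$. Suppose that $\nabla u$ has sum zero over $\ch(x)$, as happens if $x=o$ or $\nabla u(x)=0$. Pairing $u$ with $\sum_{y\in\ch(x)}\nabla u(y)\varphi_y\in\mathcal W_x$ gives $\sum_yR(y)\nabla u(y)^2=0$. By induction, $u=0$.

Hence $\K$ is $1/\mu(\Tr)$ plus the sum of the reproducing kernels of the spaces $\mathcal W_x$, which are
\[
\K_x=\sum_{y\in\ch(x)}\frac{\varphi_y\otimes\varphi_y}{R(y)}-\sum_{y,z\in\ch(x)}\frac{\tau(z)}{R(y)}\,\varphi_y\otimes\varphi_z.
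\]
Here $R(y)\sim\mu(S_y)$ and $R(y)/\tau(z)\sim q(x)W(x)\sim\mu(S_x^*)$. This proves the kernel bound.

\textbf{Existence of the measures.} Let $G$ be the Green function, with $\Delta G=-1_{\{o\}}$. The quotient $G(x)/G(x')$ is the probability that the simple random walk from $x$ ever visits $x'$. It is at most $\frac12$, because each step leads away from $o$ with probability at least $\frac23$. For $x\ne o$ put
\[
\mu(x)=\Delta(G^\alpha)(x)=\sum_{y\sim x}\Big(G(y)^\alpha-G(x)^\alpha-\alpha G(x)^{\alpha-1}\big(G(y)-G(x)\big)\Big).
\]
Every term is nonnegative by convexity, and the term $y=x'$ is $\gtrsim_\alpha G(x')^\alpha$. The positive function $-\nabla G$ has sum $1$ over each level, and $G\to0$ uniformly. So the sum of $|\nabla(G^\alpha)|$ over the $j$-th level tends to $0$, and telescoping gives $\mu(S_x)=G(x')^\alpha-G(x)^\alpha$. Setting $\mu(o)=\mu(S_o^*)$, we obtain (i), (ii) and $\mu(x)\sim G(x')^\alpha$.
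\end{proof}

\section{Manifolds with unbounded geometry}\label{sec4}

In this section $M$ and $\mu$ are as in Theorem \ref{th:C}. Constants may depend on $n$, $p$, $\psi$ and $\omega$.

\subsection{The radial equation}
We use the coordinate $t=\int^rdr/\psi\in(-\infty,T)$, and regard $a=\psi^{n-2}$ as a function of $t$. The function $u(t)Y(\theta)$ is harmonic away from the pole when
\begin{equation}\label{eq:ode}
(au')'=z\,au
\end{equation}
with $z=\lambda_k=k(k+n-2)$. As $t\to-\infty$ we have $a'/a=n-2+O(e^t)$. So for $\operatorname{Re}z>0$, the usual Volterra iteration gives a solution $u(z,t)$, holomorphic in $z$, that is asymptotic to $e^{\zeta t}$ together with its derivative. Here $\zeta(\zeta+n-2)=z$ and $\operatorname{Re}\zeta>0$. We take $u_0=1$ and $u_k=u(\lambda_k,\cdot)$.

As in Section \ref{sec2}, Harnack's inequality shows that $\Berg(\mu)$ is a reproducing kernel Hilbert space. Expansion in spherical harmonics gives
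\begin{equation}\label{eq:modes}
\Proj(fY)=\frac{\int fu_k\,d\omega}{\int u_k^2\,d\omega}\,u_kY
\end{equation}
if $Y$ has degree $k$ and $u_k\in L^2(\omega)$. If $u_k\notin L^2(\omega)$, then $\Proj(fY)=0$.

\begin{lemma}\label{lem:riccati}
The function $\Phi_z=\partial_tu(z,\cdot)/u(z,\cdot)$ is well defined, and the following hold for $\lambda>0$.
\begin{enumerate}
\item $|\Phi_z-\Phi_\lambda|\le2\lambda^{-1}|z-\lambda|\,\Phi_\lambda$ if $|z-\lambda|\le\lambda/2$.
\item $\Phi_\lambda(t)$ is positive and increases to $\infty$ with $\lambda$.
\item If $a$ is nondecreasing and $\lambda=h^{-2}$, then $\displaystyle\Phi_\lambda(t)\sim\frac1{h^2a(t)}\int_{t-h}^ta$, with absolute constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quantity $au'\bar u=\int_{-\infty}^ta(|u'|^2+z|u|^2)$ has positive real part. So $u\ne0$, and $z\mapsto\Phi_z(t)$ maps the right half plane holomorphically into itself. The Schwarz--Pick inequality
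\[
\Big|\frac{\Phi_z-\Phi_\lambda}{\Phi_z+\Phi_\lambda}\Big|\le\Big|\frac{z-\lambda}{z+\lambda}\Big|
\]
gives the claim.

(2) Let $u,v$ be the solutions for $\lambda<\lambda'$. Then $a(v'u-u'v)=(\lambda'-\lambda)\int_{-\infty}^tauv>0$, which is the monotonicity. Next,
\begin{equation}\label{eq:flux}
a(t)\Phi_\lambda(t)=\lambda\int_{-\infty}^ta(y)\frac{u(y)}{u(t)}\,dy.
\end{equation}
Suppose that $\Phi_\lambda(t)$ stayed bounded as $\lambda\to\infty$. Since $au'$ is increasing, we would have $u\ge u(t)/2$ on a fixed interval to the left of $t$. This contradicts \eqref{eq:flux}.

(3) We have $\Phi_\lambda'\le\lambda-\Phi_\lambda^2$ and $\Phi_\lambda(-\infty)=\zeta\le\sqrt\lambda$, so $\Phi_\lambda\le1/h$. Hence $e^{-1}\le u(y)/u(t)\le1$ for $t-h\le y\le t$. The part of \eqref{eq:flux} with $y<t-h$ is at most
\[
a(t-h)\Phi_\lambda(t-h)\le a(t-h)/h\le h^{-2}\int_{t-h}^ta.\qedhere
\]
\end{proof}

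\subsection{$L^p$ estimates}
Let $t(s)$, $0<s<1$, be a nonincreasing function whose distribution is $\omega$, and put $U_k(s)=u_k(t(s))$. The function $U_k$ is nonincreasing. By Lemma \ref{lem:riccati}(2), so is $U_k/U_j$ for $j\le k$. Assume that all $u_k$ belong to $L^2(\omega)$. For $k\ge1$, define $s_k$ and $V_k$ by
\[
\int_0^{s_k}U_k^2=\frac12\int_0^1U_k^2,\qquad V_k=\frac{U_k}{U_k(s_k)}.
\]
Then $s_k$ is nonincreasing. It tends to $0$: given $s$, there is $s'<s$ with $t(s')>t(s)$, and $U_k(s')/U_k(s)\to\infty$.

The next lemma shows that \eqref{eq:Dp} improves itself, as reverse H\"older inequalities do, and places all the functions $V_k$ under dilates of one profile.

\begin{lemma}\label{lem:envelope}
Assume that \eqref{eq:Dp} holds for some $p>2$. Then $\int_0^1V_k^2\sim s_k\sim s_{2k}$, and there is $0<\beta<1/p$ such that
\begin{equation}\label{eq:envelope}
V_k(s)\lesssim e_\beta(s/s_k),\qquad\text{where}\quad e_\beta(x)=\min\{x^{-\beta},x^{\beta-1}\}.
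\end{equation}
\end{lemma}

\begin{proof}
Let $I=\int V_k^2$. We have $V_k\ge1$ on $(0,s_k)$ and $V_k\le1$ on $(s_k,1)$. So $I\ge2s_k$, and both $\int V_k^p$ and $\int V_k^{p'}$ are at least $I/2$. By \eqref{eq:Dp}, both are also $\lesssim I$. H\"older's inequality on $(0,s_k)$ now gives $I\lesssim I^{2/p}s_k^{1-2/p}$. Therefore
\begin{equation}\label{eq:three}
\int_0^1V_k^p\sim\int_0^1V_k^{p'}\sim\int_0^1V_k^2\sim s_k.
\end{equation}

Fix $2<p_1<p$. Since $\lambda_{k+1}/\lambda_k\to1$, Lemma \ref{lem:riccati}(1) shows that for large $k$ the function $V=U_{k+1}/U_{k+1}(s_k)$ satisfies $1\le V^2\le V_k^{p_1}$ on $(0,s_k)$. Hence
\[
\frac{s_k}2\le\int_0^{s_{k+1}}V^2\lesssim s_k^{p_1/p}s_{k+1}^{1-p_1/p}.
\]
It follows that $s_{k+1}\sim s_k$ for all $k$.

Now fix $j$. We claim that
\begin{equation}\label{eq:rh}
\int_0^sV_j^p\le CsV_j(s)^p\quad(s\le s_j),\qquad\int_s^1V_j^{p'}\le CsV_j(s)^{p'}\quad(s>s_j).
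\end{equation}
For $s>s_1$ this follows from monotonicity. Otherwise, choose $k$ with $s_{k+1}<s\le s_k$, so that $s\sim s_k$. If $s\le s_j$, then $k\ge j$, and for $x<s$
\[
U_j(x)/U_j(s)\le U_k(x)/U_k(s)\le V_k(x).
\]
If $s>s_j$, then $k<j$, and the same inequalities hold for $x>s$. In both cases \eqref{eq:three} gives \eqref{eq:rh}.

We read \eqref{eq:rh} as differential inequalities for the two integrals. Integrating them from $s_j$, we get
\[
\int_0^sV_j^p\lesssim s_j(s/s_j)^{1/C}\quad(s\le s_j),\qquad\int_s^1V_j^{p'}\lesssim s_j(s/s_j)^{-1/C}\quad(s\ge s_j).
\]
By monotonicity, $sV_j(s)^p\le\int_0^sV_j^p$ and $\frac s2V_j(s)^{p'}\le\int_{s/2}^1V_j^{p'}$. This yields \eqref{eq:envelope} for every $\beta<1/p$ close enough to $1/p$.

Finally, fix $0<\eta\le\frac12$ with $(1+2\eta)\beta<1-\beta$. Let $\lambda_j\le\lambda_k\le(1+\eta)\lambda_j$ and $L=\log(s_j/s_k)$. By \eqref{eq:envelope} and Lemma \ref{lem:riccati}(1),
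\[
(1-\beta)L-C\le\log\frac{U_k(s_k)}{U_k(s_j)}\le(1+2\eta)\log\frac{U_j(s_k)}{U_j(s_j)}\le(1+2\eta)(\beta L+C).
\]
So $L\lesssim1$. For large $k$, a bounded number of such steps leads from $k$ to $2k$. Hence $s_{2k}\sim s_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
The quotient in \eqref{eq:Dp} is the norm on $L^p(\omega)$ of the rank one projection in \eqref{eq:modes}, so the condition is necessary. For the converse we may assume by duality that $p>2$. If some $u_k$ is not in $L^2(\omega)$, then neither are the later ones. In that case $\Proj$ has finite rank and is bounded by \eqref{eq:Dp}. So we may use Lemma \ref{lem:envelope}.

Fix $\beta<\beta'<1/p$. For $|z-\lambda_k|\le\eta\lambda_k$, let $V(s)=u(z,t(s))/u(z,t(s_k))$. Lemma \ref{lem:riccati}(1) gives $|\log V-\log V_k|\le2\eta|\log V_k|$. Together with \eqref{eq:envelope}, this shows that, uniformly in $k$ and in all small $\eta$,
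\[
|V(s)|\lesssim e_{\beta'}(s/s_k),\qquad|V(s)^2-V_k(s)^2|\lesssim\eta\,e_{\beta'}(s/s_k)^2.
\]
Since $e_{\beta'}\in L^2(0,\infty)$, we can fix $\eta$ so small that $|\int V^2|\gtrsim s_k$. The function
\[
m_{s,s'}(z)=\frac{u(z,t(s))\,u(z,t(s'))}{\int u(z,\cdot)^2\,d\omega}
\]
is then holomorphic in each of these discs, and there
\[
|m_{s,s'}(z)|\lesssim s_k^{-1}e_{\beta'}(s/s_k)e_{\beta'}(s'/s_k)\le\min\{s,s'\}^{-\beta'}\max\{s,s'\}^{\beta'-1}=:\mathcal H(s,s').
\]
For $\lambda$ larger than some $\lambda_*$, the disc with center $\lambda$ and radius $\eta\lambda/2$ lies in one of the discs above. By Cauchy's estimates, $|\lambda^l\partial_\lambda^lm_{s,s'}(\lambda)|\lesssim_l\mathcal H(s,s')$ for $\lambda\ge\lambda_*$.

Let $\chi$ be smooth, with $\chi=0$ on $[0,\lambda_*]$ and $\chi=1$ on $[2\lambda_*,\infty)$, and let $\mathcal L=-\Delta_{\Sph^{n-1}}$. The operator $(1-\chi(\mathcal L))\Proj$ has finite rank and is bounded. By \eqref{eq:modes}, if $f$ is bounded and involves finitely many spherical harmonics, then
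\[
\chi(\mathcal L)\Proj f(t(s),\cdot)=\int_0^1(\chi m_{s,s'})(\mathcal L)f(t(s'),\cdot)\,ds'.
\]
The multiplier theorem on the sphere \cite{BC73} bounds the norm of $F(\mathcal L)$ on $L^p(\Sph^{n-1})$ by a constant times $\max_{l\le n}\sup_\lambda|\lambda^lF^{(l)}(\lambda)|$. Therefore
\[
\|\chi(\mathcal L)\Proj f(t(s),\cdot)\|_{L^p(\Sph^{n-1})}\lesssim\int_0^1\mathcal H(s,s')\|f(t(s'),\cdot)\|_{L^p(\Sph^{n-1})}\,ds'.
\]
The kernel $\mathcal H$ is homogeneous of degree $-1$, and $\int_0^\infty\mathcal H(1,x)x^{-1/p}\,dx<\infty$ because $\beta'<1/p<1-\beta'$. So it defines a bounded operator on $L^p(0,1)$.
\end{proof}

\begin{remark}\label{rem:range}
Every range $(p_0',p_0)$ with $2<p_0<\infty$ occurs, at least on incomplete manifolds. Let $n=3$ and $T=0$. Choose $a$ smooth and positive, with $a(t)=e^t$ for $t\le-2$ and $a(t)=t^2$ for $-1\le t<0$. Let $d\omega=p_0|t|^{p_0-1}dt$ on $(-1,0)$. On that interval $y=|t|u$ solves $y''=\lambda y$, with $y'(-1)/y(-1)=\Phi_\lambda(-1)-1$. The Riccati equation gives $0<\Phi_\lambda(-1)\le\sqrt\lambda+C$. So, after normalization, $u_k(t)\sim|t|^{-1}e^{-\sqrt{\lambda_k}|t|}$ uniformly in $k\ge1$. Then $\|u_k\|_{L^p(\omega)}\sim k^{1-p_0/p}$ for $p<p_0$, and the norm is infinite for $p\ge p_0$. Hence \eqref{eq:Dp} holds exactly when $p_0'<p<p_0$.
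\end{remark}

\subsection{Sparse domination and the endpoint estimate}
From now on $a$ is nondecreasing. Define
\begin{equation}\label{eq:delta}
\E(t,h)=\frac1{h^2}\int_t^T\frac1{a(x)}\int_{x-h}^xa(y)\,dy\,dx,\qquad\delta(t)=\inf\{0<h\le1:\ \E(t,h)\le1\},
\end{equation}
with $\delta(t)=1$ if the set is empty. The function $\delta$ is positive and nonincreasing. For $n=2$ it is $\min\{1,T-t\}$. We form Carleson boxes with $\Sigma=\Sph^{n-1}$, $\pi(t,\theta)=\theta$ and this $\delta$. With $H(h)=\mu(\{\delta\le h\})$, we have $\mu(\widehat I)\sim\ell(I)^{n-1}H(\ell(I))$.

As functions of $h$, $h\E$ is nonincreasing and $h^2\E$ is nondecreasing. So $\E$ is either identically infinite, or finite and continuous in $h$. In the first case $\delta=1$ and (e) fails. In the second, Lemma \ref{lem:riccati}(3) shows that
\[
v_\lambda(t):=\frac{u(\lambda,t)}{u(\lambda,T^-)}\qquad\text{satisfies}\qquad-\log v_\lambda(t)=\int_t^T\Phi_\lambda\sim\E(t,\lambda^{-1/2}).
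\]
Also $\E(t,\delta(t))\ge1$, with equality if $\delta(t)<1$. So for $\lambda\ge1$ and $X=\sqrt\lambda\,\delta(t)$,
\begin{equation}\label{eq:logv}
-\log v_\lambda(t)\lesssim X\quad\text{if }X<1,\qquad-\log v_\lambda(t)\gtrsim X\quad\text{if }X\ge1.
\end{equation}
By Lemma \ref{lem:riccati}(1), $v_z$ is holomorphic for $|z-\lambda|\le\lambda/4$, with $|v_z-v_\lambda|\le|\log v_\lambda|\,v_\lambda^{1/2}$. Cauchy's estimates and \eqref{eq:logv} give
\begin{equation}\label{eq:vder}
v_\lambda(t)\lesssim e^{-cX},\qquad|\lambda^l\partial_\lambda^lv_\lambda(t)|\lesssim_lXe^{-cX}\quad(l\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:D}]
We know that (d) implies (b) and (c). Each of these implies (a), in the second case by interpolation. Two implications remain.

\textbf{(a) implies (e).} By duality and Theorem \ref{th:C}, Lemma \ref{lem:envelope} applies. Lemma \ref{lem:riccati}(3) gives $\Phi_\lambda\lesssim(\lambda/\lambda')^{1/2}\Phi_{\lambda'}$ for $\lambda\le\lambda'$. Hence
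\[
\log\frac{u_k(T^-)}{U_k(s_k)}=\sum_{i\ge0}\log\frac{U_k(s_{2^{i+1}k})}{U_k(s_{2^ik})}\lesssim\sum_{i\ge0}2^{-i}\log V_{2^ik}(s_{2^{i+1}k})\lesssim1.
\]
So $\E$ is finite and $v_{\lambda_k}(t(s_k))\sim1$. By \eqref{eq:logv}, $\delta(t(s_k))\le C/k$, and therefore $H(C/k)\ge s_k$. On the other hand, $v_{\lambda_k}\gtrsim1$ on $\{\delta\le1/(nk)\}$, so
\[
H\Big(\frac1{nk}\Big)\lesssim\int v_{\lambda_k}^2\,d\omega\le\int_0^1V_k^2\lesssim s_k.
\]
Since $s_{2k}\sim s_k$, these two bounds give (e).

\textbf{(e) implies (d).} Let $H_j\le C_1H_{j+1}$ for all $j$. Summing over dyadic values of $\delta$ gives $\int e^{-c2^j\delta}\,d\mu\lesssim_cH_j$ for every $c>0$. For a suitably small $c$, put $b_0=1$ and
\[
b_j=\frac1{H_j}\int2^j\delta\,e^{-c2^j\delta}\,d\mu\qquad(j\ge1).
\]
Since $\sum_{j\ge i}2^j\delta e^{-c2^j\delta}\lesssim e^{-c2^{i}\delta/2}$, we have
\begin{equation}\label{eq:carleson}
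\sum_{j\ge i}b_jH_j\lesssim H_i,\qquad\text{and in particular}\quad b_j\lesssim1.
\end{equation}

Fix $x=(t,\theta)$ and $y=(t',\theta')$. Then $\K(x,y)$ is the kernel at $(\theta,\theta')$ of $m(\mathcal L)$, where $m(0)=1$ and
\[
m(\lambda)=\frac{v_\lambda(t)v_\lambda(t')}{N(\lambda)},\qquad N(\lambda)=\int v_\lambda^2\,d\omega.
\]
Let $j,l\ge1$ and $4^{j-1}\le\lambda\le4^{j+1}$. By \eqref{eq:logv} and \eqref{eq:vder}, $N(\lambda)\gtrsim H_j$ and $|\lambda^lN^{(l)}(\lambda)|\lesssim b_jH_j$. Writing $X_j=2^j(\delta(x)+\delta(y))$, we obtain
\begin{equation}\label{eq:mder}
|\lambda^lm^{(l)}(\lambda)|\lesssim_lH_j^{-1}e^{-cX_j}(X_j+b_j).
\end{equation}

The gain $X_j+b_j$ is not available for $m$ itself, so we sum by parts. Let $\phi$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,4)$, and put $\phi_j(\lambda)=\phi(4^{-j}\lambda)$. Since $m$ decays at infinity,
\[
m=\phi_0\,\big(m-m(4)\big)+\sum_{j\ge1}m_j,
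\]
where
\[
m_j=(\phi_j-\phi_{j-1})\big(m-m(4^j)\big)+\phi_j\big(m(4^j)-m(4^{j+1})\big).
\]
The first term involves finitely many eigenvalues and has a bounded kernel. The function $m_j(4^j\cdot)$ is supported in $[0,4]$, and each of its $C^l$ norms is controlled by the right hand side of \eqref{eq:mder}.

We now use the localization of smooth spectral multipliers \cite{CKP12}. For every $A$ there is $l$ such that, if $F$ is smooth and supported in $[0,4]$ and $h\le1$, the kernel of $F(h^2\mathcal L)$ is at most $C\|F\|_{C^l}h^{1-n}(1+d(\theta,\theta')/h)^{-A}$ in absolute value. This gives
\[
|\K(x,y)|\lesssim\sum_{j\ge0}\frac{2^{j(n-1)}}{H_j}\,\frac{X_j+b_j}{(1+2^j\varrho(x,y))^A}.
\]
Let $i$ be the largest integer with $2^i\varrho(x,y)\le\varrho_0$, and choose $A$ with $2^{A-n}\ge2C_1^2$. The terms with $j>i$ add up to at most a constant times
\[
\frac{2^{i(n-1)}}{H_i}(X_i+\beta_i),\qquad\text{where}\quad\beta_i=\sum_{j\ge i}(2C_1)^{i-j}b_j.
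\]
Since $b_j\le\beta_j$, we have proved \eqref{eq:criterion}. Finally, $\beta_iH_i\le\sum_{j\ge i}2^{i-j}b_jH_j$, so \eqref{eq:carleson} holds with $\beta_j$ in place of $b_j$. Proposition \ref{prop:sparse} gives (d).
\end{proof}

\subsection{Unbounded curvature}
The measures \eqref{eq:mualpha} make sense on every Cartan--Hadamard manifold of curvature at most $-1$. We finish by showing that Theorem \ref{th:A} fails in that generality.

\begin{prop}\label{prop:example}
For every $n\ge3$ there is a complete rotationally symmetric metric on $\mathbb R^n$, with sectional curvatures at most $-1$, such that for every $\alpha>1$ the projector of $\mu_\alpha$ is bounded on $L^p(\mu_\alpha)$ only for $p=2$.
\end{prop}

\begin{proof}
Choose $\psi$ on $[0,\infty)$ equal to $\sinh r$ near $0$, with $\psi''\ge\psi$ everywhere, with $\psi''=\psi$ on each interval $[j,j+\frac12]$, and with $\psi'(j)/\psi(j)\to\infty$. This is done by making $\psi''$ very large on a very short interval before each positive integer $j$. Since $\psi'^2-\psi^2\ge1$, both curvatures $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$ are at most $-1$. We have $T<\infty$, so $\E$ is finite, every $u_k$ is bounded, and $\Berg(\mu_\alpha)$ is infinite dimensional. By Theorem \ref{th:D}, it suffices to show that (e) fails.

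Fix a large $j$, and put $B=\psi'(j)$ and $L=\log(B/\psi(j))$. On $[j,j+\frac12]$ we have $\psi'\sim B$ and $\psi(r)\sim\psi(j)+B(r-j)$. This interval therefore has length $\sim L/B$ in the coordinate $t$, and on it $a'/a=(n-2)\psi'\sim B$. The part $r>j+\frac12$ has length $\lesssim1/B$, and on it $a'/a\gtrsim B$.

Let $t_\tau=T-\tau/B$ with $C\le\tau\le cL$. For $1\le Bh\le\tau$, the integrand $a(x)^{-1}\int_{x-h}^xa$ is $\lesssim1/B$ on $[t_\tau,T)$, and it is $\gtrsim1/B$ on $[t_\tau,t_{\tau/2}]$. So $\E(t_\tau,h)\sim\tau/(Bh)^2$, and
\[
\delta(t_\tau)\sim\frac{\sqrt\tau}B,\qquad\text{while}\qquad G(t_\tau)=c_n\int_{t_\tau}^T\frac{dx}{a(x)}\sim\frac1{B\,a(t_\tau)}.
\]
Thus $\delta(t_\tau)\sim\delta(t_{\tau/2})$, but $G(t_\tau)\gtrsim e^{c\tau}G(t_{\tau/2})$. For the measure $\mu_\alpha$ we have $H(\delta(t))=g(t)^{\alpha-1}\sim G(t)^{\alpha-1}$ near $T$. Letting $j$ and $\tau$ tend to infinity shows that $H$ is not doubling.
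\end{proof}

\end{document}
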